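\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Syst}{\operatorname{Syst}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\SL}{\mathrm{SL}(2,\C)}

\begin{document}

\title[A Torelli theorem for a single connection]{A Torelli theorem for a single holomorphic connection on the trivial bundle}
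\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that every marked compact Riemann surface of positive genus is determined by the monodromy of one very general holomorphic connection on its trivial vector bundle of rank two. In genus at least two, the same statement for the trivial principal bundle with connected reductive structure group $G$ is shown to hold if and only if $G$ is non-abelian and $\dim G\geq 4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ghys proposed to look for holomorphic curves in compact quotients of $\SL$ by studying the monodromy of holomorphic connections on trivial bundles (see \cite{CDHL}). Such curves have now been found \cite{BDHH2}, \cite{LM}. His proposal also drew attention to the monodromy map itself, which sends a marked Riemann surface with a connection on the trivial $G$--bundle to a representation of the surface group. Here we ask how much of the Riemann surface the representation remembers.

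A first answer was given by Biswas, dos Santos, Dumitrescu and Heller. The connections on the trivial vector bundles over a compact Riemann surface $X$ form a Tannakian category. Its group scheme $\Theta(X,x_0)$ is a quotient of the pro-algebraic completion $\varpi(X,x_0)$ of $\pi_1(X,x_0)$. They proved that $X$ and $Y$ are isomorphic if some orientation preserving diffeomorphism $\beta:X\to Y$ induces a homomorphism between these quotients \cite[Theorem 4.1]{BDDH}. There is a version for \'etale trivial bundles in \cite{BDHHS}. The hypothesis involves all connections, of all ranks, on the trivial bundles over $Y$. The proof goes through the Jacobian, so it does not distinguish $\beta$ from its translates by the Torelli group.

For an individual connection, the positive results that we know are local. The monodromy map is a local biholomorphism on irreducible connections for $\SL$ in genus two \cite{CDHL}. It is an immersion at the generic point in any genus $g\geq2$ when $\dim G\geq 3$ \cite{BD} (see also \cite{MT}). For $\SL$ it is far from injective, since the fiber over a discrete faithful representation has dense image in the moduli space of curves \cite{LM}.

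We prove a global statement. A subset of a complex manifold will be called \textit{thin} if it is contained in a countable union of locally closed complex submanifolds of positive codimension. \textit{Very general} will mean outside a thin subset. Let $Y$ be any compact connected Riemann surface of genus at least two. Let $G$ be a connected complex reductive group with Lie algebra $\g$. The main results are the following:
\begin{enumerate}
\item \textit{Assume that $G$ is non-abelian and $\dim G\geq4$, and take a very general $A\in\g\otimes H^0(Y,K_Y)$. Let $\beta:X\to Y$ be any diffeomorphism from any Riemann surface $X$, such that the flat connection $\beta^*(d+A)$ defines the trivial holomorphic $G$--bundle on $X$. Then $\beta$ is isotopic to a biholomorphism.} (See Theorem \ref{main}.)

\item \textit{If $X$ and $\beta$ are fixed before $A$ is chosen, the same holds for every non-abelian $G$, and for all $A$ outside a proper closed analytic subset.} (See Proposition \ref{closed} and Theorem \ref{two}.)

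\item \textit{For every $Y$, the conclusion of {\rm (1)} fails if $G$ is abelian or $\dim G\leq3$. For no $G$ does it hold on the complement of a proper closed analytic subset.} (See Proposition \ref{sharp}.)
\end{enumerate}

Statement (1) covers $\mathrm{GL}(r,\C)$ for $r\geq2$ and $\mathrm{SL}(r,\C)$ for $r\geq3$. It also holds in genus one (Remark \ref{genus1}). So the group scheme $\Theta$ in the theorem of \cite{BDDH} can be replaced by one of its two dimensional representations, and the marking is recovered along with the Riemann surface (Corollary \ref{tann}). Rank two is the smallest possible. Statement (1) also shows that, for these groups, the generic immersion of \cite{BD} is generically one-to-one.

Section \ref{se2} contains the preliminaries, and (2) is proved in Section \ref{se3} by WKB analysis. The difficulty in (1) is that $X$ may move with $A$. In Section \ref{se5} we show, using the symplectic form of the character variety, that $X$ and $Y$ would then share a large \textit{algebraic} family of connections. The facts on canonical curves proved in Section \ref{se4} let us specialize within this family to reducible connections, and the periods of these prevent $X$ from moving. Section \ref{se6} proves (3).

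\section{Representations giving the trivial holomorphic bundle}\label{se2}

\subsection{The monodromy map}

Fix a closed connected oriented $C^\infty$ surface $S$ of genus $g\geq2$, and put $\pi=\pi_1(S,s_0)$. Let $\cT$ be the space of complex structures on $S$, of either orientation, up to isotopy. It consists of two copies of Teichm\"uller space. For $X\in\cT$ we regard
$$V_X:=H^0(X,K_X)$$
as a Lagrangian subspace of $H^1(S,\C)$. Throughout, $G$ is a connected reductive group of dimension $N$, and $\mathbb T\subset G$ is a maximal torus with Lie algebra $\mathfrak t$. For $B\in\g\otimes V_X$, the monodromy of $d+B$ is denoted by $\rho_{X,B}:\pi\to G$.

\begin{definition}
A homomorphism $\rho:\pi\to G$ is \textit{$X$--trivial} if the associated flat $G$--bundle on $X$ is holomorphically trivial. Equivalently, $\rho$ is conjugate to some $\rho_{X,B}$.
\end{definition}

\begin{lemma}\label{basic}
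Let $X,Y\in\cT$, and let $H\subset G$ be a connected reductive subgroup with Lie algebra $\mathfrak h$.
\begin{enumerate}
\item A homomorphism $\pi\to H$ is $Y$--trivial if and only if it is so as a homomorphism to $G$.
\item Let $Z\subset\mathfrak h\otimes V_X$ be a connected set such that $\rho_{X,B}$ is $Y$--trivial for all $B\in Z$. For any character $\chi$ of $H$, the class of $d\chi(B)$ in $H^1(S,\C)/V_Y$ is independent of $B\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
A reduction of the trivial $G$--bundle to $H$ is a holomorphic map from $Y$ to the affine variety $G/H$, so it is constant. This gives (1). In (2), the character $\chi\circ\rho_{X,B}$ is therefore $Y$--trivial, which means that $d\chi(B)\in V_Y+H^1(S,2\pi\sqrt{-1}\,\mathbb Z)$. This lattice has discrete image in $H^1(S,\C)/V_Y$.
\end{proof}

Let $\pr:\Syst\to\cT$ be the holomorphic vector bundle with fibers $\g\otimes V_X$; we do not divide by $G$. Monodromy defines a holomorphic map
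$$\Mon:\Syst\longrightarrow\Xi:=\mathrm{Hom}(\pi,G)/\!\!/G .$$
Let $\Xi^0\subset\Xi$ be the open set of classes of homomorphisms whose image lies in no proper parabolic subgroup and has centralizer equal to the center $Z(G)$. Each point of $\Xi^0$ is a single conjugacy class. Moreover $\Xi^0$ is a complex manifold of dimension $2\ell$, where
$$\ell=(g-1)N+\dim Z(G),$$
and its tangent space at $\rho$ is $H^1(S,\g_{\mathrm{Ad}\rho})$ \cite{Go}, \cite{Sik}.

Write $A\in\g\otimes V_Y$ as $\sum A_j\otimes\omega_j$ in a basis of $V_Y$. Let $U_Y$ be the set of those $A$ for which the $A_j$ generate the Lie algebra $\g$ modulo its center. It is Zariski open. It is nonempty because a semisimple Lie algebra is generated by two elements.

\begin{lemma}\label{rank}
The map $\Mon$ sends $U_Y$ to $\Xi^0$, with constant rank $\ell$.
\end{lemma}

\begin{proof}
A subspace of $\g$ invariant under $\mathrm{Ad}\rho_{Y,A}$ gives a flat subbundle of $Y\times\g$. This subbundle is holomorphically trivial, by the dual form of \cite[Proposition 3.2]{BDDH}, so it is constant. The subspace is therefore preserved by all $\mathrm{ad}A_j$, and it is an ideal. In particular it is not a proper parabolic subalgebra. An automorphism of $d+A$ is a constant element of $G$ fixing all $A_j$, so it is central.

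A vector $\dot A$ is in the kernel of the differential if and only if $\dot A=du+[A,u]$ for a $C^\infty$ map $u:Y\to\g$. The $(0,1)$--part of this equation says that $u$ is constant. So the kernel has dimension $N-\dim Z(G)$, and the rank is $\ell$.
\end{proof}

\subsection{Triviality is a closed condition}

Trivial bundles can specialize to unstable ones. The next proposition says that this does not happen in the presence of connections. It is closely related to Simpson's conjecture on closed Lagrangian leaves in the de Rham moduli space. For that conjecture see Dimakis and Schulz \cite{DS} in rank two, and Hu \cite{Hu}, who treats arbitrary rank using the determinant of cohomology. We give a direct proof of the statement we need.

\begin{proposition}\label{closed}
The $Y$--trivial homomorphisms form a closed analytic subset of $\mathrm{Hom}(\pi,G)$. A holomorphic family of them, parametrized by a complex manifold, has the form $\rho_{Y,A(t)}$ for a unique holomorphic map $t\mapsto A(t)$.
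\end{proposition}

\begin{proof}
For the second assertion, use the trivialization that extends the given frame at $s_0$. It varies holomorphically by Grauert's base change theorem.

For the first assertion we may assume that $G=\mathrm{GL}(r,\C)$, by Lemma \ref{basic}(1). A vector bundle $E$ of rank $r$ and degree zero is trivial if and only if $h^0(E)\geq r$ and $h^0(E(-s_0))=0$. The first condition defines a closed analytic subset of $\mathrm{Hom}(\pi,G)$, and the second defines the complement of one. So it suffices to prove the following. If $(E_z)$ is a holomorphic family of flat bundles over a disc $\Delta$, and $E_z$ is trivial for $z\neq0$, then $h^0(E_0(-s_0))=0$.

The family is holomorphically trivial over $Y\times(\Delta\setminus0)$. Glue it to the trivial bundle on $Y\times(\PP^1\setminus0)$ to get a vector bundle $\mathcal E$ on $Y\times\PP^1$. Write its Atiyah class as $a'+a''$, where
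$$a'\in H^1(\mathrm{End}(\mathcal E)\otimes K_Y),\qquad a''\in H^1(\mathrm{End}(\mathcal E)\otimes K_{\PP^1}).$$
On each of the two open sets, $\mathcal E$ has a holomorphic connection in the direction of $Y$. Hence $a'=\partial(s)$, where $\partial$ is the Mayer--Vietoris coboundary and $s$ is a section over the intersection. The class $a''$ restricts to zero on the intersection, because $\mathcal E$ is trivial there. Therefore $a'\cup a''=\partial(s\cup a'')=0$. As $ch_2(\mathcal E)$ is a multiple of $\tr(a'\cup a'')$, we get $ch_2(\mathcal E)=0$.

Let $L$ be a line bundle on $Y$ of degree $g-1$ with no cohomology. The Riemann--Roch theorem gives
$$\chi(Y\times\PP^1,\,\mathcal E\otimes L)=ch_2(\mathcal E)+\deg E_z=0 .$$
The direct image of $\mathcal E\otimes L$ on $\PP^1$ is zero, and its first direct image is supported at $0$. The latter has length $-\chi=0$. Hence $h^0(E_0\otimes L)=h^1(E_0\otimes L)=0$. Since $L(s_0)$ has a nonzero section, there is no nonzero homomorphism $\mathcal O_Y(s_0)\to E_0$.
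\end{proof}

\section{Two fixed Riemann surfaces}\label{se3}

\subsection{Measured foliations and growth of traces}

For a holomorphic quadratic differential $q\neq0$ on $X\in\cT$, and $u\in\C$ with $|u|=1$, let $\cF_u(q)$ be the measured foliation $|\re(u\sqrt q)|$. A smooth closed curve is \textit{transverse} to it if $\re(u\sqrt q)$ vanishes on none of its velocity vectors. We use the following known facts.
\begin{enumerate}
\item[(F1)] For a transverse curve $\gamma$, the intersection number $i(\gamma,\cF_u(q))$ equals $\int_\gamma|\re(u\sqrt q)|$. The intersection number is continuous on pairs of measured foliations, and the space of projective measured foliations is compact (see \cite{FLP}, \cite{Re}).
\item[(F2)] For a dense set of $u$, the foliation $\cF_u(q)$ has a closed regular leaf \cite{Ma}.
\item[(F3)] For almost every $u$, it has no saddle connection and is uniquely ergodic \cite{KMS}. In that case the only measured foliations having zero intersection number with it are its multiples \cite{Re}.
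\item[(F4)] The point $X\in\cT$ is determined by its orientation and the classes of $\cF_1(q)$ and $\cF_{\sqrt{-1}}(q)$ \cite[Theorem 3.1]{GM}.
\end{enumerate}

A $\lambda$--connection is an operator satisfying $\nabla(fs)=f\nabla s+\lambda s\otimes df$. For $\lambda=0$ it is a Higgs field, and otherwise $\lambda^{-1}\nabla$ is a connection. The next lemma is the standard WKB estimate; compare Mochizuki's appendix to \cite{BDHH1}, and \cite[Section 4]{LM}.

\begin{lemma}\label{wkb}
In a holomorphic family of $\lambda$--connections with structure group $\SL$ on a fixed Riemann surface, let $(E_n,\nabla_n,\lambda_n)$ converge to a Higgs bundle $(E,\phi,0)$. Assume that $\lambda_n\ne0$ and $|\lambda_n|/\lambda_n\to u$, and that $q=-\det\phi\neq0$. Let $\rho_n$ be the monodromy of $\lambda_n^{-1}\nabla_n$. If $\gamma$ is transverse to $\cF_u(q)$, then
$$|\lambda_n|\log|\tr\rho_n(\gamma)|\longrightarrow i(\gamma,\cF_u(q)).$$
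\end{lemma}

\begin{proof}
The eigenvalues of $-u\phi(\dot\gamma)$ are periodic functions $\pm a$ with $\re a>0$. Take periodic frames of the $E_n$ along $\gamma$ that converge to an eigenframe. In them, parallel transport is given by
$$|\lambda_n|\,y'=(\mathrm{diag}(a,-a)+o(1))\,y .$$
For large $n$ the flow preserves the cone $|y_2|\leq|y_1|$, and in this cone $|\lambda_n|(\log|y_1|)'=\re a+o(1)$. Going around $\gamma$ repeatedly, we see that the spectral radius $r_n$ of $\rho_n(\gamma)$ satisfies $|\lambda_n|\log r_n\geq\int_\gamma\re a+o(1)$. Gronwall's inequality gives the opposite estimate. The other eigenvalue has modulus $r_n^{-1}\to0$, so the lemma follows from (F1).
\end{proof}

\begin{lemma}\label{transv}
Assume that the zeros of $q$ are simple. For all but countably many $u$, every nontrivial free homotopy class contains a curve transverse to $\cF_u(q)$.
\end{lemma}

\begin{proof}
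Exclude the countably many $u$ for which a saddle connection or a closed regular geodesic of the flat metric $|q|$ is a leaf. A flat geodesic in the given class is then transverse to the foliation away from the zeros of $q$. At a zero, the three singular leaves bound three open sectors of angle $\pi$. The geodesic makes an angle of at least $\pi$ on both sides, so it arrives and departs in different sectors. Any two of the three sectors are adjacent. Pushing the geodesic off the zero, along the singular leaf between these two sectors, makes it transverse.
\end{proof}

\subsection{Recovering the marking}

We recall Simpson's compactification \cite[Sections 4 and 11]{Si}. There is a fine moduli scheme $R$ of semistable $\lambda$--connections $(E,\nabla,\lambda)$ on $Y$ with structure group $\SL$, framed at $s_0$. The group $\C^*$ acts on $R$ by scaling $(\nabla,\lambda)$. Let $R^*\subset R$ be the complement of the Higgs bundles with $\det\phi=0$. Then $(R^*/\!\!/\SL)/\C^*$ is compact, and its open subset $\lambda\neq0$ is the moduli space of connections.

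By Kempf--Ness theory, any compact subset of such a quotient is covered by a compact set upstairs. Hence there is a compact set $\mathcal K\subset R^*$ such that every irreducible $\SL$--connection on $Y$ is isomorphic to $(E,\lambda^{-1}\nabla)$ for some point of $\mathcal K$. Enlarging $\mathcal K$, we may take it to be semialgebraic.

\begin{theorem}\label{two}
Let $G$ be non-abelian, and let $X,Y\in\cT$. If $\rho_{X,B}$ is $Y$--trivial for all $B$ in a nonempty open subset of $\g\otimes V_X$, then $X=Y$.
\end{theorem}

\begin{proof}
By Proposition \ref{closed}, the hypothesis holds for all $B$. Lemma \ref{basic}(2), applied to $\mathfrak t\otimes V_X$, gives $V_X=V_Y$. The sign of $\sqrt{-1}\int_S\omega\wedge\overline\omega$ then shows that $X$ and $Y$ have the same orientation.

Choose $\omega_1,\omega_2\in V_X$ such that $q=\omega_1\omega_2$ has simple zeros. Let $\rho_t:\pi\to\SL$ be the monodromy of
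$$d+t\begin{pmatrix}0&\omega_1\\ \omega_2&0\end{pmatrix},\qquad t\in\C .$$
It is irreducible for $t\neq0$, by Lemma \ref{rank}. The group $G$ contains a subgroup $H$ isomorphic to $\SL$ or $\mathrm{PSL}(2,\C)$. By Lemma \ref{basic}(1) and Proposition \ref{closed}, there is a holomorphic map $A:\C\to\mathfrak{sl}_2\otimes V_Y$ with $A(0)=0$ and $\rho_t=\rho_{Y,A(t)}$ in $H$. By continuity this equality holds in $\SL$.

For every $\gamma\in\pi$, Gronwall's inequality gives
\begin{equation}\label{upper}
\log|\tr\rho_t(\gamma)|\leq C_\gamma(1+|t|).
\end{equation}
By Lemmas \ref{wkb} and \ref{transv}, for $\gamma\neq1$ and all but countably many $u$,
\begin{equation}\label{growth}
\lim_{s\to+\infty}s^{-1}\log|\tr\rho_{su}(\gamma)|=i(\gamma,\cF_u(q))>0 .
\end{equation}

\textit{Step 1. For every invariant polynomial $h$ on $\mathfrak{sl}_2\otimes V_Y$, the function $h(A(t))$ is a polynomial.}

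For $t\neq0$, choose $\xi_t\in\mathcal K$ representing $\rho_t$. We claim that $|\lambda(\xi_t)|\geq c/|t|$ for some $c>0$ and all large $|t|$. Otherwise $t\lambda(\xi_t)\to0$ along a sequence $t\to\infty$. We may assume that $\xi_t$ converges along it, necessarily to a Higgs bundle with $\det\phi\neq0$, and that $\arg\lambda(\xi_t)$ converges. By (F2) there is a closed curve transverse to the corresponding foliation, namely a closed leaf in another direction. For this curve, Lemma \ref{wkb} contradicts \eqref{upper}. This proves the claim.

Let $R'\subset R$ be the locally closed subvariety where $\lambda\neq0$ and $E$ is trivial. For $\xi\in R'$ we have $\lambda^{-1}\nabla=d+A_\xi$, and $\xi\mapsto A_\xi$ is a regular map. For $s\geq1$, the set
$$\{\xi\in\mathcal K\cap R'\ :\ |\lambda(\xi)|\geq1/s\}$$
is compact, by Proposition \ref{closed}. The maximum of $|h(A_\xi)|$ on this set is thus a finite semialgebraic function of $s$, defined for large $s$. Such a function has polynomial growth \cite[Section 2.6]{BCR}. By the claim, the entire function $h(A(t))$ has polynomial growth, so it is a polynomial.

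\textit{Step 2. There is a quadratic differential $q'\neq0$ on $Y$ such that}
\begin{equation}\label{cyl}
i(\gamma,\cF_u(q'))=i(\gamma,\cF_u(q))
\end{equation}
\textit{for all $u$ and all closed regular geodesics $\gamma$ of $|q'|$.}

By Step 1, the set
$$\{(z,\xi)\in\C^*\times R'\ :\ h(A_\xi)=h(A(1/z))\text{ for all }h\}$$
is algebraic. At such a point, the monodromy of $\xi$ has the same traces as $\rho_{1/z}$. Since $\mathcal K$ is compact, the closure of this set in $\C\times R^*$ contains a point with $z=0$. So there is a holomorphic arc $\zeta\mapsto(\zeta^d,\xi(\zeta))\in\C\times R^*$, with $d\geq1$, which lies in the set for $\zeta\neq0$. Using the action of $\C^*$, we may assume that $\lambda(\xi(\zeta))=\zeta^e$. The traces are unbounded by \eqref{growth}, so $e>0$. Thus $\xi(0)$ is a Higgs bundle, and $q':=-\det\phi\neq0$.

Let $\gamma$ be a closed regular geodesic of $|q'|$. Let $\zeta$ tend to zero along the ray through a unit complex number $v$. For all but countably many $v$, Lemma \ref{wkb} and \eqref{growth} give
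\begin{align*}
|\zeta|^e\log|\tr\rho_{\zeta^{-d}}(\gamma)|&\longrightarrow i(\gamma,\cF_{v^{-e}}(q'))>0,\\
|\zeta|^d\log|\tr\rho_{\zeta^{-d}}(\gamma)|&\longrightarrow i(\gamma,\cF_{v^{-d}}(q))>0 .
\end{align*}
Hence $d=e$, and \eqref{cyl} follows for all $u$ by continuity.

\textit{Step 3.} We conclude by an argument of Duchin, Leininger and Rafi \cite{DLR}. Take $u$ as in (F3) for $q'$. By (F2) there are $u_n\to u$ and closed regular leaves $\gamma_n$ of $\cF_{u_n}(q')$. By \eqref{cyl}, the curve $\gamma_n$ has zero intersection number with both $\cF_{u_n}(q')$ and $\cF_{u_n}(q)$. A projective limit $\mathcal G$ of a subsequence of the $\gamma_n$ therefore satisfies
$$i(\mathcal G,\cF_u(q'))=i(\mathcal G,\cF_u(q))=0.$$
Applying (F3) twice, we see that $\mathcal G$, and then $\cF_u(q)$, is a multiple of $\cF_u(q')$. By \eqref{cyl} the last factor is one. So $\cF_u(q)=\cF_u(q')$ for almost every $u$, and by continuity for every $u$. Now (F4) gives $X=Y$.
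\end{proof}

\section{Products of holomorphic one-forms}\label{se4}

Let $M\subset\cT$ be a connected locally closed complex submanifold of dimension $m\geq0$. For $X\in M$, its tangent space $T\subset H^1(X,TX)$ consists of linear forms on $H^0(X,K_X^2)$.

\begin{definition}
The point $X\in M$ is \textit{typical} if the following two conditions hold:
\begin{enumerate}
\item every automorphism of $X$ fixes $T$ pointwise;
\item for every holomorphic map $f:X\to C$ of degree three to a compact Riemann surface, $df(T)\subset f^*H^1(C,TC)$ inside $H^1(X,f^*TC)$.
\end{enumerate}
\end{definition}

Almost every point of $M$ is typical. For (1), discard the fixed loci of those mapping classes which do not fix all of $M$. For (2), the marked triple covers form countably many holomorphic families, parametrized by Teichm\"uller spaces of the targets punctured at the branch values. Decompose the inverse images of $M$ in these parameter spaces into countably many manifolds. By Sard's theorem, almost every $X$ is a regular value of all their maps to $M$. For such $X$, every $\mu\in T$ comes from a first order deformation of the map $f$, and this gives (2).

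\textit{In the rest of this section $X$ is a typical point of $M$, and $V=V_X$.} For a subspace $P\subset V$, let $P^2\subset H^0(X,K_X^2)$ be the span of the products of two elements of $P$. Put
$$T_P=\{\mu\in T\ :\ \mu(P^2)=0\}.$$

\begin{proposition}\label{castel}
We have $T_V=0$. If $P\subset V$ has codimension $k\geq1$, then $\dim T_P<4k$.
\end{proposition}

\begin{proof}
If $X$ is not hyperelliptic, then $V^2=H^0(X,K_X^2)$ by Max Noether's theorem. If it is hyperelliptic, then $V^2$ is the invariant part of $H^0(X,K_X^2)$ for the involution, which fixes $T$. In both cases $T_V=0$.

Now suppose that $k\geq1$ and $\dim T_P\geq4k$. Put $p=\dim P=g-k$. Then
\begin{equation}\label{small}
2p-1\ \leq\ \dim P^2\ \leq\ 3g-3-4k\ =\ 3p-3-k .
\end{equation}
The first inequality is seen by considering orders of vanishing at a point. In particular $p\geq k+2\geq3$. The linear system $P$ maps $X$ onto a nondegenerate curve in $\PP^{p-1}$, of some degree $d\geq p-1$. Let $C$ be its normalization, of genus $h$, and let $\delta$ be the degree of $f:X\to C$.

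A general hyperplane section of the image consists of $d$ points in general position. These impose at least $\min(d,2p-3)$ conditions on quadrics, so $\dim P^2\geq p+\min(d,2p-3)$. This is Castelnuovo's argument \cite[Ch.~III, \S~2]{ACGH}. Comparing with \eqref{small}, we get
\begin{equation}\label{deg}
d<2(p-1).
\end{equation}
On the other hand, Clifford's theorem on $X$ gives
\begin{equation}\label{cliff}
2(p-1)\leq\delta d\leq2g-2\leq4p-6 .
\end{equation}
Hence $\delta$ is $2$ or $3$.

Fix a nonzero $\omega\in P$, and write $P=\omega\cdot f^*U$ with $U\subset\C(C)$. The trace $f_*\omega$ is zero. Indeed, otherwise $U\cdot f_*\omega=f_*P$ is a $p$--dimensional space of holomorphic forms on $C$ whose moving part has degree $d$. This contradicts \eqref{deg}, by Clifford's theorem on $C$.

\textit{Suppose that $\delta=2$.} Then $\omega$ is anti-invariant, so $P^2$ consists of invariant quadratic differentials. These form a space of dimension $2g-1-h$, and $T$ lies in its dual. Therefore $\dim T_P\leq(2g-1)-(2p-1)=2k$, a contradiction.

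\textit{Suppose that $\delta=3$.} By \eqref{cliff} we have $3(p-1)\leq2g-2$, that is, $g-1\leq3k$. If $f$ is Galois, it has $g+2-3h$ branch values. The invariant part of $H^1(X,TX)$ then has dimension $g-1\leq3k$. It contains $T$, which is a contradiction. So $f$ is not Galois.

Let
$$\mathcal N\subset H^0(X,K_X\otimes f^*K_C)\subset H^0(X,K_X^2)$$
be the kernel of the trace map to $H^0(C,K_C^2)$. By condition (2) and Serre duality, $T$ annihilates $\mathcal N$. Since $K_C$ is a direct summand of $f_*K_X$,
$$\dim\mathcal N\geq\chi(K_X\otimes f^*K_C)-\chi(K_C^2)=g-4+3h .$$
Write $\omega=y\,f^*\alpha$, where $\alpha$ is a rational one-form on $C$. Then $\mathrm{Tr}(y)=0$, so $y$ generates the cubic extension $\C(X)/\C(C)$. If $\mathrm{Tr}(y^2)$ were also zero, then $y^3$ would lie in $\C(C)$ and $f$ would be Galois. So $\mathrm{Tr}(y^2)\neq0$. Since $P^2\subset\omega^2\,\C(C)$, it follows that $P^2\cap\mathcal N=0$. Therefore
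$$4k\leq\dim T_P\leq3g-3-\dim\mathcal N-(2p-1)\leq2k+2 .$$
This forces $k=1$. Then $p\geq3$ and $g-1\leq3$ give $g=4$ and $p=3$, and \eqref{cliff} gives $d=2$. So $C=\PP^1$, and $K_X\otimes f^*K_C$ is trivial. Hence $\dim\mathcal N=1$, and $\dim T_P\leq9-1-5=3$. This is again a contradiction.
\end{proof}

\begin{proposition}\label{irred}
For $n\geq8$ and $c\in T^*$, the variety
$$F=\Big\{(\omega_1,\dots,\omega_n)\in V^{\oplus n}\ :\ \mu\Big(\sum\omega_a^2\Big)=c(\mu)\ \text{ for all }\mu\in T\Big\}$$
is irreducible.
\end{proposition}

\begin{proof}
Each $\mu\in T$ defines a symmetric form $\mu(\omega\eta)$ on $V$. Let $T_k\subset T$ be the locus where this form has rank $k$. We have $T_0=0$. Consider a holomorphic arc $\mu_t$ in $T_k$, and holomorphically varying vectors $\omega_t,\eta_t\in\ker\mu_t$. Differentiating $\mu_t(\omega_t\eta_t)=0$ shows that $\dot\mu\in T_{\ker\mu}$. Proposition \ref{castel} now gives $\dim T_k<4k$ for $k\geq1$. Consequently the variety
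$$\{(\mu,\alpha)\in(T\setminus0)\times V^{\oplus4}\ :\ \alpha_1,\dots,\alpha_4\in\ker\mu\}$$
has dimension less than $4g$.

For $\alpha\in V^{\oplus4}$, consider the linear map $V^{\oplus4}\to T^*$ given by $\beta\mapsto\sum\alpha_i\beta_i$. Let $D_j$ be the set of $\alpha$ for which it has corank $j$. Over $D_j$, with $j\geq1$, the above variety has fibers of dimension $j$. Hence $\dim D_j<4g-j$.

After a linear change of coordinates, $\sum\omega_a^2$ becomes $\sum_{i\leq4}\alpha_i\beta_i+\sum_{a>8}\omega_a^2$. For $j\geq1$, the part of $F$ where $\alpha\in D_j$ has dimension less than
$$(4g-j)+(n-8)g+(4g-m+j)=ng-m .$$
Every component of $F$ has dimension at least $ng-m$, so the part where $\alpha\in D_0$ is dense. This part is an affine bundle over $D_0\times V^{\oplus(n-8)}$, so it is irreducible.
\end{proof}

\begin{proposition}\label{four}
Every element of $T^*$ is represented by a sum of four squares of elements of $V$.
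\end{proposition}

\begin{proof}
Since $T_V=0$, the element is represented by some $q\in V^2$. We need a representative of the form $\alpha_1\beta_1+\alpha_2\beta_2$.

If $X$ is hyperelliptic, then $q$ is a binary form of degree $2g-2$. It is a product of two binary forms of degree $g-1$.

Next let $X$ be non-hyperelliptic, and either trigonal or a plane quintic; this includes the genera three and four. Then the canonical curve lies on a surface of minimal degree $g-2$ in $\PP^{g-1}$ \cite[Ch.~III, \S~3]{ACGH}. Lift $q$ to a quadratic form. A general hyperplane $\alpha_1=0$ cuts the surface in a rational normal curve, on which $q$ factors as $\alpha_2\beta_2$. As the surface is arithmetically Cohen--Macaulay, $q-\alpha_2\beta_2=\alpha_1\beta_1$ on it for some linear form $\beta_1$.

Now let $g\geq5$, and let $X$ be a double cover of an elliptic curve $E$. There is a line bundle $L$ on $E$, of degree $g-1$, such that the anti-invariant one-forms are $H^0(E,L)$ and the invariant quadratic differentials are $H^0(E,L^2)$. As $X$ is typical, we may take $q\in H^0(E,L^2)$. The products form a hypersurface in $\PP H^0(E,L^2)=\PP^{2g-3}$, namely the image of $\PP^{g-2}\times\PP^{g-2}$ under a finite map. It is not a hyperplane, because $L$ is normally generated. So a general line through any point outside it meets it in at least two distinct points. Hence $q$ is a sum of two products.

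In all the remaining cases $g\geq5$, and the theorems of Martens and Mumford give $\dim W^1_{g-2}(X)\leq g-6$ \cite[Ch.~IV, \S~5]{ACGH}. Also $\dim W^1_{g-1}(X)\geq g-4$. So, as in \cite{GL}, we can choose $L\in W^1_{g-1}(X)$ such that neither $L$ nor $L'=K_X\otimes L^{-1}$ lies in $W^1_{g-2}(X)+X$, and $L\not\simeq L'$. Both $|L|$ and $|L'|$ are then pencils without base points. Let $s_1,s_2$ and $t_1,t_2$ be bases of sections. By the base point free pencil trick, the multiplication maps
$$H^0(L)\otimes V\to H^0(K_X\otimes L),\qquad H^0(L')\otimes H^0(K_X\otimes L)\to H^0(K_X^2)$$
have kernels $H^0(L')$ and $H^0(L^2)$, of dimensions $2$ and $g-1$. Counting dimensions, both maps are surjective.

Consider the determinant map from $2\times2$ matrices with entries in $V$ to $H^0(K_X^2)$. It vanishes at $(s_it_j)$, and we have just shown that it is a submersion there. Its image contains a neighborhood of zero, so by homogeneity it is surjective.
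\end{proof}

\section{The Torelli theorem}\label{se5}

\subsection{The symplectic form}

Let $b$ be a nondegenerate invariant symmetric bilinear form on $\g$. It gives the Atiyah--Bott--Goldman symplectic form $\Omega_b$ on $\Xi^0$ \cite{Go}. Its value on two first order variations $\dot B_1,\dot B_2$ of a flat connection is $\int_Sb(\dot B_1\wedge\dot B_2)$.

For variations within $\Syst$ the forms $\dot B_i$ are closed, so this integral is a cup product in $\g\otimes H^1(S,\C)$. Hence $2\Mon^*\Omega_b=d\theta_b$, where $\theta_b=\int_Sb(B\wedge\dot B)$ is a holomorphic one-form on $\Syst$.

Suppose that $X$ moves with velocity $\mu$, and that $\omega\in V_X$ moves with it. With a suitable normalization of Serre duality, the classical formula for the variation of periods reads
\begin{equation}\label{rauch}
\int_S\eta\wedge\dot\omega=\mu(\omega\eta),\qquad\eta\in V_X .
\end{equation}
Put $Q_b(B)=b(B,B)\in H^0(X,K_X^2)$. For a tangent vector $v$ to $\Syst$ at $(X,B)$ with $d\pr(v)=\mu$, we obtain
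\begin{equation}\label{theta}
\theta_b(v)=\mu(Q_b(B)).
\end{equation}
This relation with the Liouville form of $T^*\cT$ is known; for $\SL$ it is used in \cite[Section 8]{LM}.

Fix $Y\in\cT$. By Lemma \ref{rank}, the set $U_Y$ is covered by countably many open sets, each of which is submersed by $\Mon$ onto a locally closed submanifold $\Lambda\subset\Xi^0$ of dimension $\ell$. By \eqref{theta}, the form $\theta_b$ vanishes on $U_Y$, so $\Lambda$ is Lagrangian for every $b$. The set $\Mon^{-1}(\Lambda)$ is a locally closed analytic subset of $\Syst$. We call one of its irreducible components \textit{dominant} if $\Mon$ has generic rank $\ell$ on it.

\begin{proposition}\label{alg}
Let $\cC$ be a dominant component, and fix finitely many forms $b$ as above. There is a nonempty smooth open subset $\cC'\subset\cC$, submersed by $\pr$ onto a connected locally closed submanifold $M\subset\cT$, with the following property. For each of the forms $b$, there is a holomorphic one-form $c_b$ on $M$ such that $\cC'$ is an open subset of
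$$\mathcal Z_b=\{(X,B)\ :\ X\in M,\ \ \mu(Q_b(B))=c_b(\mu)\text{ for all }\mu\in T_XM\}.$$
\end{proposition}

\begin{proof}
Choose $w\in\cC$ near which $\Mon^{-1}(\Lambda)$ is smooth and equal to $\cC$, the map $\Mon:\cC\to\Lambda$ is a submersion, and $\pr|_\cC$ has constant rank. A small neighborhood $\cC'$ of $w$ in $\cC$ is submersed onto a submanifold $M$, with connected fibers. Since $\Lambda$ is Lagrangian, $\theta_b|_{\cC'}$ is closed. It vanishes along the fibers by \eqref{theta}. So it equals $\pr^*c_b$ for a closed holomorphic one-form $c_b$ on $M$. By \eqref{theta} this says that $\cC'\subset\mathcal Z_b$.

On the smooth locus of $\mathcal Z_b$ we also have $\theta_b=\pr^*c_b$, again by \eqref{theta}. So $\Mon^*\Omega_b$ vanishes on this locus near $w$, and $\Mon$ has rank at most $\ell$ there. By upper semicontinuity of the dimension of fibers,
$$\dim_w\mathcal Z_b\ \leq\ \ell+\dim_w\Mon^{-1}(\Mon(w))\ =\ \dim\cC .$$
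The equality holds because, near $w$, the whole fiber of $\Mon$ in $\Syst$ is contained in $\cC$. Thus near $w$ the set $\cC'$ is an irreducible component of each $\mathcal Z_b$. Replace $\cC'$ by a smaller connected open set which meets no other component.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Assume that $\dim G\geq4$, and let $Y\in\cT$. For very general $A\in\g\otimes V_Y$ the following holds. If $X\in\cT$ and $\rho_{Y,A}$ is $X$--trivial, then $V_X=V_Y$; if moreover $G$ is non-abelian, then $X=Y$.
\end{theorem}

\begin{proof}
There are countably many $\Lambda$, and each $\Mon^{-1}(\Lambda)$ has countably many irreducible components. The image of a component which is not dominant is thin in $\Lambda$. So for very general $A$, every point of $\Syst$ with the same monodromy as $(Y,A)$ lies on a dominant component. It suffices to prove that a dominant component $\cC$ lies over a single point $X\in\cT$, and that this point satisfies the conclusion.

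If $\g$ is simple, let $b$ be its Killing form. Otherwise write $\g=\g_1\oplus\g_2$ as a sum of two nonzero ideals. Choose nondegenerate invariant symmetric forms $b_i$ on $\g_i$, and put $b=b_1+b_2$ and $b'=b_1-b_2$. Apply Proposition \ref{alg} to $b$ in the first case, and to $b$ and $b'$ in the second.

Choose a typical point $X\in M$ near which $\dim(V_X\cap V_Y)$ is constant on $M$. Put
$$V=V_X,\quad P=V_X\cap V_Y,\quad k=g-\dim P,\quad T=T_XM,\quad m=\dim M .$$
Any $\omega\in P$ extends to a local holomorphic section of the Hodge bundle over $M$ with values in the fixed Lagrangian space $V_Y$. Its derivatives also lie in $V_Y$. By \eqref{rauch}, $\mu(\omega\eta)=0$ for all $\eta\in P$ and $\mu\in T$. In other words,
\begin{equation}\label{TP}
T=T_P .
\end{equation}

Let $F\subset\g\otimes V$ be the fiber of $\mathcal Z_b$ over $X$. It is an affine algebraic set defined by $m$ equations. Choose $B_0$ with $(X,B_0)\in\cC'$. Near $B_0$, the set $F$ coincides with the smooth fiber of $\cC'$. So $B_0$ lies on a unique irreducible component $Z$ of $F$. It has the following properties:
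\begin{enumerate}
\item[(a)] $\dim Z\geq Ng-m$;
\item[(b)] $Z$ is preserved by $\mathrm{SO}(\g,b)$, because this group is connected and preserves $Q_b$;
\item[(c)] $\rho_{X,B}$ is $Y$--trivial for every $B\in Z$.
\end{enumerate}
Indeed, (c) holds near $B_0$, and hence on all of $Z$ by Proposition \ref{closed}. We shall deduce that
\begin{equation}\label{4k}
m\geq4k .
\end{equation}

\textit{Case 1: $\g$ is not simple.} The variety $Z$ is the Zariski closure of a neighborhood of $B_0$ in the fiber of $\cC'$. So it is also a component of the fiber of $\mathcal Z_{b'}$, and it is preserved by $\mathrm{SO}(\g,b')$.

For $\mu\in T$ and $B=\sum e_a\otimes\omega_a$, where $(e_a)$ is a basis of $\g$, put
$$\sigma_\mu(B)=\sum_{a,a'}\mu(\omega_a\omega_{a'})\,e_a\otimes e_{a'}\in\mathrm{Sym}^2\g .$$
Consider the elements of $\mathrm{Sym}^2\g^*$ whose value on $\sigma_\mu(B)$ is independent of $B\in Z$. They form an $\mathrm{SO}(\g,b)$--submodule, and it contains $b$ and $b'$. The module $\mathrm{Sym}^2\g^*/\C b$ is irreducible, so the submodule is everything. Thus $\sigma_\mu$ is constant on $Z$. Its value is fixed by both special orthogonal groups, so it is proportional to the duals of both $b$ and $b'$. Hence it is zero.

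It follows that $c_b$ vanishes on $T$, and that $T$ annihilates $W^2$, where $W\subset V$ is the span of the coefficients $\omega_a$ of any $B\in Z$. The linear space $\g\otimes W$ is therefore contained in $F$, and it contains $B$. If $B$ is close to $B_0$, then $Z$ is the only component through $B$, so $\g\otimes W\subset Z$. By (c) and Lemma \ref{basic}(2), applied to $\mathfrak t\otimes W$, we get $W\subset P$. So $Z\subset\g\otimes P$, and (a) gives $m\geq Nk\geq4k$.

\textit{Case 2: $\g$ is simple.} Since $N\geq4$, the rank of $\g$ is at least two and $N\geq8$. By Proposition \ref{irred} we have $Z=F$.

For a root $\alpha$, let $H\subset G$ be the Levi subgroup with Lie algebra $\mathfrak h=\mathfrak t\oplus\g_\alpha\oplus\g_{-\alpha}$. It has dimension $n\geq4$, it has a nontrivial character $\chi$, and $b$ is nondegenerate on $\mathfrak h$. By Proposition \ref{four}, the set $F\cap(\mathfrak h\otimes V)$ is nonempty. Let $Z'$ be one of its irreducible components. Then $\dim Z'\geq ng-m$, and $Z'$ is preserved by $\mathrm{SO}(\mathfrak h,b)$.

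Consider the linear forms $\nu\in\mathfrak h^*$ for which $\nu(B)$ modulo $V_Y$ is independent of $B\in Z'$. They form an $\mathrm{SO}(\mathfrak h,b)$--submodule. It contains $d\chi\neq0$ by (c) and Lemma \ref{basic}(2), so it is all of $\mathfrak h^*$. Thus $Z'$ maps to a single point of $\mathfrak h\otimes(H^1(S,\C)/V_Y)$. This point is fixed by $\mathrm{SO}(\mathfrak h,b)$, so it is zero. Hence $Z'\subset\mathfrak h\otimes P$, which gives $m\geq nk\geq4k$.

This proves \eqref{4k}. By \eqref{TP}, \eqref{4k} and Proposition \ref{castel} we have $k=0$, and then $T=T_V=0$. So $V_X=V_Y$, and $M$ is a point. Since $\cC$ is irreducible, all of it lies over $X$. Finally, $m=0$ gives $Z=\g\otimes V_X$. If $G$ is non-abelian, then (c) and Theorem \ref{two} give $X=Y$.
\end{proof}

A diffeomorphism $\beta$ from a Riemann surface to $Y$ defines a point of $\cT$, and this point is $Y$ exactly when $\beta$ is isotopic to a biholomorphism. So Theorem \ref{main} gives statement (1) of the introduction. For a torus $G$ of dimension at least four, it shows, together with the classical Torelli theorem, that $X$ is still isomorphic to $Y$.

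\begin{remark}\label{genus1}
Theorem \ref{main} also holds for $g=1$. The rank of $G$ is at least two, so $\mathbb T$ has two independent characters $\chi_1,\chi_2$. A general $A$ is conjugate to an element of $\mathfrak t\otimes V_Y$. Write $d\chi_i(A)=t_i\omega$, where $\omega$ spans $V_Y$. If $\rho_{Y,A}$ is $X$--trivial, then as in Lemma \ref{basic} there are $n_i\in H^1(S,2\pi\sqrt{-1}\,\mathbb Z)$ with $t_i\omega+n_i\in V_X$. Taking the cup product of these two classes gives
$$t_1\,\omega\cup n_2-t_2\,\omega\cup n_1+n_1\cup n_2=0 .$$
We have $\omega\cup n_i\neq0$ unless $n_i=0$. So for very general $(t_1,t_2)$ this equation forces $n_1=n_2=0$. Hence $V_X=V_Y$, which in genus one means that $X=Y$.
\end{remark}

\begin{corollary}\label{tann}
For every pointed compact Riemann surface $(Y,y_0)$ of positive genus, there is a homomorphism $\tau:\Theta(Y,y_0)\to\mathrm{GL}(2,\C)$ with the following property. For any pointed Riemann surface $(X,x_0)$ and any diffeomorphism $\beta:(X,x_0)\to(Y,y_0)$, the following are equivalent:
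\begin{enumerate}
\item $\beta$ is isotopic to a biholomorphism, the base point being allowed to move;
\item $\beta_\natural:\varpi(X,x_0)\to\varpi(Y,y_0)$ descends to a homomorphism $\Theta(X,x_0)\to\Theta(Y,y_0)$;
\item the composition $\varpi(X,x_0)\to\varpi(Y,y_0)\to\Theta(Y,y_0)\stackrel{\tau}{\to}\mathrm{GL}(2,\C)$ factors through $\Theta(X,x_0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
A linear representation of $\pi_1(X,x_0)$ comes from $\Theta(X,x_0)$ exactly when it is $X$--trivial. So (1) implies (2), and (2) clearly implies (3). Let $\tau$ correspond to a very general connection on $\mathcal O_Y^{\oplus2}$. Then (3) implies (1), by Theorem \ref{main} and Remark \ref{genus1}.
\end{proof}

\section{The remaining groups and the exceptional connections}\label{se6}

Let $g\geq2$ again. Call $A\in\g\otimes V_Y$ \textit{exceptional} if $\rho_{Y,A}$ is $X$--trivial for some $X\in\cT$ different from $Y$. Theorem \ref{main} says that the exceptional set is thin unless $G$ is abelian or $\g=\mathfrak{sl}_2$. The next proposition shows that this is sharp for every $Y$. Its third part should be compared with \cite[Theorem 1.1]{LM}.

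\begin{proposition}\label{sharp}
Let $Y\in\cT$.
\begin{enumerate}
\item If $G$ is abelian, then every $A$ is exceptional.
\item For every $G$, the exceptional set meets $U_Y$, and it is contained in no proper closed analytic subset of $\g\otimes V_Y$.
\item If $\g=\mathfrak{sl}_2$, then the exceptional set contains a nonempty open set. For very general $A$ in this open set, $\rho_{Y,A}$ is $X$--trivial for some $X$ which is not even biholomorphic to $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\Mon$ is equivariant for the mapping class group, and a nontrivial power of a Dehn twist has no fixed point in $\cT$. A Dehn twist along an essential separating curve fixes every abelian representation. This proves (1).

Let $\gamma$ be a nonseparating simple closed curve, and let $\mathsf W$ be the Weyl group. Consider the map
$$\Phi:\g\otimes V_Y\longrightarrow G/\!\!/G=\mathbb T/\mathsf W,\qquad A\longmapsto[\rho_{Y,A}(\gamma)].$$
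Let $\mathcal D$ be the set of $A$ at which $\Phi$ is a submersion and $\Phi(A)$ is the class of a torsion element of $\mathbb T$ with trivial stabilizer in $\mathsf W$. Choose $\omega\in V_Y$ with $\int_\gamma\omega=1$. On $\mathfrak t\otimes\omega$ the map $\Phi$ is given by the exponential map, so $\mathcal D$ is nonempty.

The torsion points are dense in the maximal compact subgroup of $\mathbb T$, which is a totally real submanifold of maximal dimension. Therefore no nonzero germ of a holomorphic function, at a point of $\mathcal D$, vanishes on $\mathcal D$. It follows that $\mathcal D$ meets $U_Y$, and that $\mathcal D\cap U_Y$ lies in no proper closed analytic subset of $U_Y$.

For $A\in\mathcal D$, the element $\rho_{Y,A}(\gamma)$ is conjugate to a regular torsion element of $\mathbb T$. So a nontrivial power $\psi$ of the Dehn twist along $\gamma$ fixes the conjugacy class of $\rho_{Y,A}$. This representation is then $\psi(Y)$--trivial, and (2) follows.

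Now let $\g=\mathfrak{sl}_2$, so that $\dim\Syst=\dim\Xi^0+3$. For $A\in U_Y$, the fiber of $\Mon$ through $(Y,A)$ meets $U_Y$ in a set of dimension three. The set of $A\in U_Y$ at which the whole fiber has larger dimension is closed and analytic, and it consists of exceptional elements. If it is all of $U_Y$, then $U_Y$ is the required open set.

Otherwise choose $A\in\mathcal D\cap U_Y$ outside it, and let $\psi$ be as above. The fiber has the minimal possible dimension at $(Y,A)$, so $\Mon$ is open at this point. By equivariance it is open at $\psi(Y,A)$, which has the same image. Hence every representation close to $\rho_{Y,A}$ is $X$--trivial for some $X$ close to $\psi(Y)\neq Y$. So a neighborhood of $A$ is exceptional.

Finally, only countably many $X\in\cT$ are biholomorphic to $Y$. For each such $X\neq Y$, the set of $A$ with $\rho_{Y,A}$ being $X$--trivial is a proper closed analytic subset, by Proposition \ref{closed} and Theorem \ref{two}. This proves the last assertion.
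\end{proof}

The proof of Proposition \ref{alg} uses that $\Lambda$ is Lagrangian. Its pullback to a surface of larger genus is only isotropic, so our method leaves the following open.

\begin{question}
Let $G$ be non-abelian with $\dim G\geq4$, and let $A\in\g\otimes V_Y$ be very general. Let $\beta:X\to Y$ be a $C^\infty$ map from a compact Riemann surface of arbitrary genus, such that $\beta^*(d+A)$ defines the trivial holomorphic $G$--bundle on $X$. Is $\beta$ homotopic to a holomorphic map?
\end{question}

\end{document}
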